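\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\soe}{SO(\mathrm{even})}
\newcommand{\soo}{SO(\mathrm{odd})}

\begin{document}

\title[$n$-Level Densities and Root Numbers]{$n$-Level Densities and Root Numbers in Self-Dual Families: Any Support Beyond $1$ Determines the Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young asked for a direct reason why the density conjecture for low lying zeros should force root numbers to be equidistributed. We prove such an implication for the $n$-level statistics of every self-dual family, with the smallest possible support. Under GRH, if these statistics agree with the orthogonal prediction for total Fourier support less than $\sigma$, for some $\sigma>1$, then half of the signs are $+1$. Moreover, the two halves of the family follow $\soe$ and $\soo$ for support less than $\sigma-1$. For $\sigma\le 1$ the predictions do not depend on the signs. The proof approximates the root number, in mean square, by polynomials in band-limited sums over zeros.
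\end{abstract}

\maketitle

\section{Introduction}

\subsection{Low Lying Zeros and Signs}

Let $\F_X$ be a finite family of self-dual $L$-functions, depending on a parameter $X\to\infty$. Assume GRH, and write the non-trivial zeros of a member of the family as $\frac12+2\pi i\gamma/\log Q$, where $Q$ measures its conductor. For a Schwartz function $f$ whose Fourier transform has compact support, put
\begin{equation}\label{eqS}
S(f)\ =\ \sum_\gamma f(\gamma)-\widehat f(0).
\end{equation}
The \emph{moments} of the family are the averages of the products $S(f_1)\cdots S(f_n)$. If $\widehat{f_i}$ is supported in $[-\sigma_i,\sigma_i]$, the explicit formula turns such a product into a sum over integers up to $Q^{\sigma_1+\cdots+\sigma_n}$. The \emph{total support} $\sigma_1+\cdots+\sigma_n$ therefore measures how hard the average is to compute.

Katz and Sarnak \cite{KS1,KS2} conjectured that the low lying zeros of a natural family behave like the eigenvalues near $1$ in a classical compact group. For an orthogonal family the prediction is a mixture of $\soe$ and $\soo$, in the proportions in which the two root numbers occur. In geometric families, finding these proportions is a problem of its own. The root number of an elliptic curve involves the M\"obius function of the multiplicative part of the conductor, and its equidistribution is usually derived from conjectures of Chowla type (see Helfgott \cite{He} and Sarnak, Shin and Templier \cite{SST}). It is open for the family of all elliptic curves over $\Q$.

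For that family Young \cite{Yo} proved, under GRH, the $1$-level density for support in $(-\frac79,\frac79)$, and he conjectured it for all supports. In Section 3.1 of his paper he asks for a direct reason why the density conjecture should imply that the root numbers are equidistributed.

Three connections between the two problems are known. First, the argument of Iwaniec, Luo and Sarnak \cite{ILS} shows that an orthogonal $1$-level density with support $\sigma$ bounds the proportion of odd signs by $\frac12+\frac1\sigma$. Bounds of this kind become exact only as $\sigma\to\infty$. Second, Miller \cite{Mi} showed that the proportion of odd signs appears in the $2$-level density for arbitrarily small support. It enters through the removal of the pairs of zeros with indices $j_1=\pm j_2$, so it has to be supplied separately and is not produced by the sums over primes. Third, Young observes that the approximate functional equation recovers the root number from a Dirichlet polynomial longer than the conductor. That polynomial involves integers with any number of prime factors, including the smallest primes. The limiting moments see only boundedly many primes at a time, and only on a logarithmic scale, so they do not directly give its average.

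We show that the limiting moments nevertheless determine the distribution of the signs, as soon as the support exceeds $1$.

\subsection{Results}

Let $0\le\vartheta\le1$ and let $r\ge0$ be an integer. Denote by $O(\vartheta,r)$ the random matrix model that is $\soe$ with probability $\vartheta$ and $\soo$ with probability $1-\vartheta$, with $r$ further zeros placed at the central point. A family of elliptic curves of generic rank $r$ is expected to follow such a model. Our main result is Theorem \ref{thmmain}. \\

\noindent\textbf{Sign Recovery Theorem:} \emph{Assume GRH for a family of self-dual $L$-functions. Suppose that, for some $\sigma>1$, its moments of total support less than $\sigma$ converge to those of $O(\vartheta,r)$. Then the proportion of the family with root number $(-1)^r$ tends to $\vartheta$.}

\emph{Further, for total support less than $\sigma-1$, the members with root number $(-1)^r$ have the moments of $O(1,r)$ if $\vartheta>0$, and the other members have the moments of $O(0,r)$ if $\vartheta<1$.} \\

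The condition $\sigma>1$ cannot be weakened, because the moments of $O(\vartheta,r)$ of total support less than $1$ do not depend on $\vartheta$.

There is also a version for finitely many levels. Suppose all moments are known for some small support, and those of order at most $n$ are known for some support beyond $1$. Then the proportions of the signs are determined up to an error that decays faster than any exponential in $n$ (Theorem \ref{thmcompare}).

For the family of all elliptic curves, it follows that any extension of the $n$-level densities past support $1$ would prove, under GRH, that the root numbers are equidistributed. In the other direction, the Gaussian behavior seen for small support must break down by support $1$ in every family of constant sign.

We do not prove that any new family has equidistributed root numbers; the theorem is an implication. Also, Young's conjecture is stated for the $1$-level density, while we use higher moments as well. Some further input of this kind is necessary. Take a Poisson process on $(0,\infty)$ together with its reflection, and add a double point at $0$ with probability $\frac14$. The result has the orthogonal $1$-level density for all supports, and its sign is always even.

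\subsection{Structure of the Paper}

We begin with the definitions, and then quote the moments of the orthogonal groups. Next we derive an exact formula for the sign of a single set of zeros, and extract from it a polynomial in the sums $S(f)$. We bound the difference on average and deduce the main theorem. Examples follow. Two probabilistic lemmas are proved in the appendices.

The formula comes from a product $F$ over the zeros, from which the frequencies below a small parameter $\eta$ have been removed. This is a version of the Hadamard factor in the hybrid product of Gonek, Hughes and Keating \cite{GHK}. It satisfies a functional equation containing the root number and a slowly varying phase. We replace the exponential of the phase by a Taylor polynomial, as in the work of Harper \cite{Ha} and of Radziwi\l\l\ and Soundararajan \cite{RS} on moments. The essential point is that $F$ is at most exponentially large in $1/\eta$ on average, while a Taylor polynomial which uses an arbitrarily small part of the support has an error smaller than any exponential in $1/\eta$.

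\section{Preliminaries}

\subsection{Definitions}

We write $e(x)=e^{2\pi ix}$ and $\widehat f(u)=\int f(x)e(-xu)\,dx$. A \emph{test function} is a function $f$, possibly complex valued, such that $\widehat f$ is smooth and compactly supported. Let $\sigma(f)$ be the least $\sigma$ for which $\widehat f$ is supported in $[-\sigma,\sigma]$.

A \emph{configuration} $Z$ is a locally finite multiset of real numbers that is symmetric under $\gamma\mapsto-\gamma$. Its \emph{sign} is $\epsilon=(-1)^m$, where $m$ is the multiplicity of $0$. Let $N(I)$ be the number of its points in an interval $I$.

A \emph{process} is a random configuration such that $\sum_\gamma|h(\gamma)|$ has finite moments of all orders for every continuous, rapidly decreasing $h$. We define $S(f)$ by \eqref{eqS}; it depends only on the even part of $f$. A \emph{monomial} is a product
\begin{equation}
Y\ =\ S(f_1)\cdots S(f_n)
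\end{equation}
with test functions $f_i$. Its \emph{order} is $n$ and its \emph{total support} is $\sum_i\sigma(f_i)$. We allow $Y=1$. The expectations of the monomials are the moments.

\begin{defi}
A process is \emph{Gaussian below $\sigma_0$}, with constant $c\in\R$, if its moments of total support less than $\sigma_0$ are those of jointly Gaussian variables $\mathcal G(f)$ which, for even $f$ and $g$, satisfy
\begin{equation}\label{eqgauss}
\E\,\mathcal G(f)=cf(0),\qquad \mathrm{Cov}\big(\mathcal G(f),\mathcal G(g)\big)=2\int_{-\infty}^\infty|u|\widehat f(u)\widehat g(u)\,du.
\end{equation}
A sequence of processes is Gaussian below $\sigma_0$ if these moments converge to the Gaussian ones.
\end{defi}

Let a process be Gaussian below $\sigma_0$, let $f$ be a real test function, and let $k\ge1$ be an integer with $2k\sigma(f)<\sigma_0$. The formula for Gaussian moments gives
\begin{equation}\label{eqmoment}
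\E\,S(f)^{2k}\ \le\ \big(Ck\,v(f)\big)^k,\qquad v(f)=f(0)^2+\int|u|\,|\widehat f(u)|^2du,
\end{equation}
where $C$ depends only on $c$.

\subsection{Assumptions}

We use only the following properties of the $L$-functions. \\

\noindent\textbf{Functional Equation.} \emph{The completed $L$-function is entire of order one and satisfies $\Lambda(s)=w\Lambda(1-s)$, with $w=\pm1$.} \\

\noindent\textbf{Generalized Riemann Hypothesis.} \emph{All zeros of $\Lambda(s)$ have real part $\frac12$.} \\

The rescaled zeros then form a configuration, and its sign is $w$. Choosing a member of $\F_X$ at random gives a process $Z_X$. The members may carry any non-negative weights. The number $Q$ may be the conductor of the individual member or a common parameter for the family; the proof is the same.

\subsection{Counting Zeros and Taking Limits}

The next two lemmas are proved in Appendices \ref{appcount} and \ref{applimit}.

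\begin{lem}[Zeros in Intervals]\label{lemcount}
Let a process be Gaussian below $\sigma_0>0$, with constant $c$. For each $t>0$ there is a $C=C(t,c,\sigma_0)$ such that
\begin{equation}
\E\, e^{tN(I)}\ \le\ e^{C|I|}
\end{equation}
for every interval $I$ of length $|I|\ge1$. Almost surely, for all real $x$,
\begin{equation}\label{eqregular}
\sum_\gamma\frac1{(1+|x-\gamma|)^2}\ \ll_Z\ \log(2+|x|).
\end{equation}
\end{lem}

Splitting $\R$ into unit intervals shows that, for a fixed test function $f$ and a fixed $p\ge1$,
\begin{equation}\label{eqtranslate}
\big\|S\big(f(\cdot-x)\big)\big\|_p\ \ll_{f,p,c,\sigma_0}\ 1\qquad\text{uniformly for }x\in\R.
\end{equation}
Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

\begin{lem}[Limiting Processes]\label{lemlimit}
Let a sequence of processes $Z_X$ be Gaussian below $\sigma_0>0$. Every subsequence has a further subsequence for which there is a process $Z$ with
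\begin{equation}
\E_{Z_X}[Y]\to\E_Z[Y],\qquad \E_{Z_X}[\epsilon Y]\to\E_Z[\epsilon Y]
\end{equation}
for every monomial $Y$. In particular, $Z$ is Gaussian below $\sigma_0$.
\end{lem}

\section{Moments for the Orthogonal Groups}\label{secrmt}

To an orthogonal matrix $U$ of size $M$ we attach the configuration of all real $\gamma$ such that $e(\gamma/M)$ is an eigenvalue, counted with multiplicity, together with $r$ further points at $0$. Its sign is $(-1)^r\det(-U)$. By Poisson summation,
\begin{equation}\label{eqtraces}
S(f)\ =\ rf(0)+\frac1M\sum_{k\ne0}\widehat f\Big(\frac kM\Big)\tr U^k.
\end{equation}

In the model $O(\vartheta,r)$, the matrix $U$ is Haar distributed in $SO(2N)$ with probability $\vartheta$, and in $SO(2N+1)$ otherwise. The sign is $(-1)^r$ in the first case and $(-1)^{r+1}$ in the second. The moments of the model are the limits as $N\to\infty$, which exist by \cite{KS1}.

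The following theorem goes back to Diaconis and Shahshahani \cite{DS}. The stated ranges are due to Hughes and Rudnick \cite{HR} for $SO(M)$ and to Stolz \cite{St} for $O(M)$.

\begin{thm}[Moments of Traces]\label{thmtraces}
Let $\xi_1,\xi_2,\dots$ be independent standard real Gaussians. Let $\nu_k$ be $1$ for even $k$ and $0$ for odd $k$. For positive integers $k_i$,
\begin{equation}
\E\prod_{i=1}^n\tr U^{k_i}\ =\ \E\prod_{i=1}^n\big(\sqrt{k_i}\,\xi_{k_i}+\nu_{k_i}\big)
\end{equation}
holds on $SO(M)$ if $\sum k_i\le M-1$, and on $O(M)$ if $\sum k_i\le2M$.
\end{thm}

We insert this in \eqref{eqtraces} and let $M\to\infty$. The mean and covariance are Riemann sums for the expressions in \eqref{eqgauss}, and we obtain

\begin{cor}\label{corrmt}
For every $\vartheta$, the model $O(\vartheta,r)$ is Gaussian below $1$, with constant $r+\frac12$. The groups $O(M)$, with $r$ added points, give a sequence of processes that is Gaussian below $2$, with the same constant, and whose average sign is $0$.
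\end{cor}

\section{An Expansion for the Sign}\label{secexpansion}

In this section $Z$ is a fixed configuration satisfying \eqref{eqregular}, and $0<\eta<1$. Implied constants may depend on $Z$ and $\eta$. Fix once and for all a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. We write $z=x+iy$, always with $y\ge0$. For every $A$,
\begin{equation}\label{eqpw}
\widehat\chi(z)\ \ll_A\ (1+|z|)^{-A}e^{2\pi y}.
\end{equation}

\subsection{A Product over the Zeros}

For $y>0$ let
\begin{equation}\label{eqK}
K(z)=-\int_0^\infty e(zu)\,\frac{1-\chi(u)}u\,du,\qquad V(z)=e^{K(z)}.
\end{equation}
Two integrations by parts show that $K$ extends continuously to the non-zero real numbers, and that $K(z)=O(|z|^{-2})$. Differentiating \eqref{eqK} gives
\begin{equation}
K'(z)\ =\ \frac1z+2\pi i\int_0^1e(zu)\chi(u)\,du.
\end{equation}
Hence $V$ is the entire function
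\begin{equation}\label{eqV}
V(z)\ =\ \kappa z\exp\Big(\int_0^1\frac{e(zu)-1}{u}\,\chi(u)\,du\Big)
\end{equation}
for some constant $\kappa\ne0$. As $V(iy)>0$ for $y>0$, this constant is purely imaginary. Since $V$ is bounded near $0$, we have $\log|V(z)|\le C_0(1+|z|)^{-2}$ for $y\ge0$, with $C_0$ depending only on $\chi$.

Define
\begin{equation}
F(z)\ =\ \prod_{\gamma\in Z}V\big(\eta(z-\gamma)\big).
\end{equation}
The product converges locally uniformly for $y\ge0$. So $F$ is continuous there and analytic for $y>0$, and
\begin{equation}\label{eqFbound}
\log|F(z)|\ \le\ C_0\sum_\gamma\frac1{(1+\eta|x-\gamma|)^2}.
\end{equation}
By \eqref{eqregular}, $F(z)$ is bounded by a power of $2+|x|$.

\subsection{The Functional Equation}

Let
\begin{equation}
\Theta(x)\ =\ \int_0^x\widehat\chi(t)\,dt\ =\ \frac1\pi\int_0^1\frac{\sin2\pi xu}{u}\,\chi(u)\,du.
\end{equation}
This function is odd and bounded. Since $\overline\kappa=-\kappa$, formula \eqref{eqV} gives
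\begin{equation}\label{eqVfe}
V(x)\ =\ -\overline{V(x)}\,e\big(\Theta(x)\big)\qquad(x\in\R).
\end{equation}

We apply \eqref{eqVfe} at the points $\eta(x-\gamma)$ with $|\gamma|\le R$, and multiply. Because $Z$ is symmetric, the minus signs multiply to $\epsilon$. For the same reason $\sum_{|\gamma|\le R}\Theta(-\eta\gamma)=0$, so we may subtract this sum inside the exponential. Letting $R\to\infty$ yields
\begin{equation}
F(x)=\epsilon\,\overline{F(x)}\;e\Big(\sum_\gamma h_x(\gamma)\Big),\qquad h_x(t)=\int_0^x\eta\,\widehat\chi\big(\eta(s-t)\big)\,ds.
\end{equation}
The function $h_x$ is a real test function, with
\begin{equation}\label{eqhhat}
\widehat{h_x}(u)\ =\ \chi(u/\eta)\int_0^xe(-su)\,ds.
\end{equation}
In particular $\sigma(h_x)\le\eta$ and $\widehat{h_x}(0)=x$. This proves

\begin{lem}[Functional Equation for $F$]\label{lemfe}
Let $\theta(x)=S(h_x)$. For real $x$,
\begin{equation}
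\epsilon\,\overline{F(x)}\ =\ F(x)\,e\big(-x-\theta(x)\big).
\end{equation}
\end{lem}

\subsection{Frequencies}

Let $H$ be continuous for $y\ge0$ and analytic for $y>0$. We say that $H$ has \emph{exponent} $a\in\R$ if, for some $C$,
\begin{equation}
|H(z)|\ \le\ C(1+|x|)^Ce^{-2\pi ay}\qquad(y\ge0).
\end{equation}
Exponents add under multiplication. Put
\begin{equation}
\psi(z)\ =\ \frac\eta4\,\widehat\chi\Big(\frac{\eta z}4\Big).
\end{equation}
This function is real on $\R$ and has integral $1$. Using \eqref{eqpw} and moving the line of integration up to $i\infty$, we find that
\begin{equation}\label{eqvanish}
\int_{-\infty}^\infty H(x)\psi(x)\,dx=0\qquad\text{if $H$ has an exponent }a>\frac\eta4.
\end{equation}

The function $e(-z)$ has exponent $-1$. The function $\theta$ extends analytically, with $\theta(0)=0$ and
\begin{equation}\label{eqthetaprime}
\theta'(z)\ =\ \sum_\gamma\eta\,\widehat\chi\big(\eta(z-\gamma)\big)-1\ \ll\ \log(2+|x|)\,e^{2\pi\eta y}.
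\end{equation}
Integrating from $0$ to $x$, and then vertically, shows that $\theta$ has exponent $-\eta$.

We now cut $\log F$ into narrow bands. By a smooth partition of unity, write
\begin{equation}
1-\chi(u/\eta)\ =\ \varphi_1(u)+\cdots+\varphi_q(u)+\varphi_\infty(u)\qquad(u>0).
\end{equation}
Here $\varphi_j$ is supported in an interval $[a_j,(1+\eta)a_j]$ with $a_j\ge\eta/2$, for $1\le j\le q$. The function $\varphi_\infty$ is supported in $[2,\infty)$ and equals $1$ for large $u$; we set $a_\infty=2$. For each index $j$ let
\begin{equation}
G_j(z)\ =\ -\sum_\gamma\int_0^\infty e\big((z-\gamma)u\big)\varphi_j(u)\,\frac{du}u.
\end{equation}
Then $F=\exp(G_1+\cdots+G_q+G_\infty)$ for $y>0$. Two integrations by parts and \eqref{eqregular} give
\begin{equation}\label{eqGbound}
G_j(z)\ \ll\ \log(2+|x|)\,e^{-2\pi a_jy}.
\end{equation}
This holds for $y\ge1$ when $j=\infty$, and for all $y\ge0$ when $j\le q$.

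For $j\le q$, the function $k_j(t)=-\int e(-tu)\varphi_j(u)\,du/u$ is a test function with $\widehat{k_j}(0)=0$. Thus, for real $x$,
\begin{equation}\label{eqGlinear}
G_j(x)=S\big(k_j(\cdot-x)\big),\qquad\sigma(k_j)\le(1+\eta)a_j.
\end{equation}
The functions $k_j$ do not depend on $Z$.

For $0\le b<2$, define the finite sum
\begin{equation}\label{eqFb}
F_b\ =\ \sum_{\substack{n_1,\dots,n_q\ge0\\ n_1a_1+\cdots+n_qa_q\le b}}\ \prod_{j=1}^q\frac{G_j^{n_j}}{n_j!}.
\end{equation}
Expand $F=\exp(\sum_jG_j)$ as a power series in all the $G_j$. Every term missing from \eqref{eqFb} has $\sum n_ja_j>b$. By \eqref{eqGbound}, for $y\ge1$ these terms total at most
\begin{equation}
e^{-2\pi by}\exp\big(O(\log(2+|x|))\big).
\end{equation}
For $0\le y\le1$, both $F$ and $F_b$ grow at most polynomially in $x$. The same argument applies to $F-1$, since every non-constant term has $\sum n_ja_j\ge\eta/2$. We have obtained

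\begin{lem}\label{lemexponents}
The function $F-1$ has exponent $\eta/2$, and $F-F_b$ has exponent $b$.
\end{lem}

\subsection{The Expansion}

By \eqref{eqvanish} and Lemma \ref{lemexponents}, $\int F\psi=1$. As $\psi$ is real, also $\int\overline F\psi=1$. Integrating Lemma \ref{lemfe} against $\psi$ therefore gives the exact formula
\begin{equation}\label{eqexact}
\epsilon\ =\ \int_{-\infty}^\infty F(x)\,e\big(-x-\theta(x)\big)\,\psi(x)\,dx.
\end{equation}

Let $J\ge1$ be an integer with $J\eta<1$, and set $b=1+J\eta$. Put
\begin{equation}\label{eqP}
T=\sum_{j=0}^{J-1}\frac{(-2\pi i\theta)^j}{j!},\qquad P=\int_{-\infty}^\infty F_b(x)\,T(x)\,e(-x)\,\psi(x)\,dx.
\end{equation}
The function $(F-F_b)\,T\,e(-z)$ has exponent $b-(J-1)\eta-1=\eta$. By \eqref{eqvanish}, replacing $F_b$ with $F$ does not change $P$. Since $\theta(x)$ is real, Taylor's theorem gives $|e(-\theta(x))-T(x)|\le|2\pi\theta(x)|^J/J!$.

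By \eqref{eqGlinear}, each term of $F_b(x)$ is a monomial of order at most $2b/\eta$ and total support at most $(1+\eta)b$. Each term of $T(x)$ has order less than $J$ and total support less than $J\eta$. Comparing with \eqref{eqexact}, we arrive at

\begin{lem}[Expansion for the Sign]\label{lemexpansion}
With $P$ as in \eqref{eqP},
\begin{equation}\label{eqerror}
|\epsilon-P|\ \le\ \frac{(2\pi)^J}{J!}\int_{-\infty}^\infty|F(x)|\,|\theta(x)|^J\,|\psi(x)|\,dx.
\end{equation}
For each real $x$, the product $F_b(x)T(x)$ is a finite linear combination of monomials of order at most $2b/\eta+J$ and total support at most $(1+\eta)b+J\eta$. Neither the coefficients nor the test functions depend on $Z$.
\end{lem}

\section{Calculation of the Distribution of Signs}

Let $Z$ now be a process that is Gaussian below $\sigma_0$, with constant $c$. By Lemma \ref{lemcount}, the results of Section \ref{secexpansion} apply to it almost surely. In this section $C$ denotes a constant depending only on $c$ and $\sigma_0$, which may change from line to line. It does not depend on $\eta$, $J$ or $x$.

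\subsection{Choice of Parameters}

Fix $0<\delta\le1$. For an integer $n$, set
\begin{equation}\label{eqparameters}
\lambda=\frac{\min(\delta,\sigma_0)}5,\qquad\eta=\frac3n,\qquad J=\Big\lfloor\frac\lambda\eta\Big\rfloor.
\end{equation}
We take $n\ge3/\lambda$, so that $\eta\le\lambda$ and $J\ge\lambda/(2\eta)=\lambda n/6$.

We have $b\le1+\lambda$. The monomials in Lemma \ref{lemexpansion} therefore have order at most $(2+3\lambda)/\eta\le n$, and total support at most
\begin{equation}
(1+\lambda)^2+\lambda\ <\ 1+\delta.
\end{equation}

\subsection{The Size of $F$}

Let $I_k=[x+k/\eta,\ x+(k+1)/\eta]$ for $k\in\Z$. Let $\omega_k$ be proportional to $(1+|k|)^{-2}$, with $\sum_k\omega_k=1$. By \eqref{eqFbound},
\begin{equation}
4\log|F(x)|\ \le\ t\sum_k\omega_kN(I_k)
\end{equation}
for a constant $t$ depending only on $\chi$. Convexity of the exponential and Lemma \ref{lemcount} give
\begin{equation}\label{eqFnorm}
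\E\,|F(x)|^4\ \le\ \sum_k\omega_k\,\E\,e^{tN(I_k)}\ \le\ e^{C/\eta}.
\end{equation}

\subsection{The Size of the Phase}

Let $\ell(x)=\log(2+\eta|x|)$. By \eqref{eqhhat}, $\widehat{h_x}$ is supported in $[-\eta,\eta]$ and is bounded by $\min(|x|,1/|u|)$. Also $h_x(0)=\Theta(\eta x)$ is bounded. Hence $v(h_x)\le C\ell(x)$.

Since $4J\eta\le4\lambda<\sigma_0$, we may apply \eqref{eqmoment} with $k=2J$. This gives
\begin{equation}
\big\|\theta(x)^J\big\|_4\ \le\ \big(CJ\ell(x)\big)^{J/2}.
\end{equation}
Let $A\ge1$. The inequality $s^m\le m^me^s$, with $s=A\ell(x)$ and $m=J/2$, turns this into
\begin{equation}\label{eqthetanorm}
\big\|\theta(x)^J\big\|_4\ \le\ \Big(\frac{CJ}{\sqrt A}\Big)^J(2+\eta|x|)^A.
\end{equation}

\subsection{The Error Term}

We apply the inequalities of Minkowski and H\"older to \eqref{eqerror}. We then use \eqref{eqFnorm}, \eqref{eqthetanorm} and $J!\ge(J/e)^J$. The result is
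\begin{equation}
\|\epsilon-P\|_2\ \le\ e^{Cn}\Big(\frac C{\sqrt A}\Big)^J\int_{-\infty}^\infty(2+\eta|x|)^A|\psi(x)|\,dx.
\end{equation}
The last integral equals $\int(2+4|s|)^A|\widehat\chi(s)|\,ds$, which is finite and depends only on $A$. The constant $C$ does not depend on $A$, and $J\ge\lambda n/6$. Taking $A$ large therefore gives

\begin{lem}[Approximation of the Sign]\label{lemapprox}
With the parameters \eqref{eqparameters}, for every $B>1$,
\begin{equation}
\|\epsilon-P\|_2\ \ll_{B,c,\sigma_0,\delta}\ B^{-n}.
\end{equation}
The integrand defining $P$ is a linear combination of monomials of order at most $n$ and total support less than $1+\delta$.
\end{lem}

\subsection{Comparing Two Families}

\begin{thm}[Comparison Theorem]\label{thmcompare}
Let $Z_X$ and $Z'_X$ be two sequences of processes, both Gaussian below $\sigma_0>0$ with constant $c$. Let $Y$ be a monomial of order $l$ and total support $\tau$, and let $0<\delta\le1$. Suppose that
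\begin{equation}\label{eqagree}
\E_{Z_X}[W]-\E_{Z'_X}[W]\ \to\ 0
\end{equation}
for every monomial $W$ of order at most $n+l$ and total support less than $1+\delta+\tau$. Then for every $B>1$,
\begin{equation}
\limsup_{X\to\infty}\Big|\E_{Z_X}[\epsilon Y]-\E_{Z'_X}[\epsilon Y]\Big|\ \ll_{B,c,\sigma_0,\delta,Y}\ B^{-n}.
\end{equation}
If \eqref{eqagree} holds for all orders, the difference tends to $0$.
\end{thm}

\begin{proof}
Choose a subsequence along which the upper limit is attained. Applying Lemma \ref{lemlimit} twice, we may assume that there are limiting processes $Z$ and $Z'$. Both are Gaussian below $\sigma_0$, and $\E_Z[W]=\E_{Z'}[W]$ for the monomials in \eqref{eqagree}.

By \eqref{eqtranslate}, $\|Y\|_2$ is bounded in terms of $Y$, $c$ and $\sigma_0$ for both processes. This settles the case of bounded $n$, so we may assume $n\ge3/\lambda$. Define $P$ with the parameters \eqref{eqparameters}; it is given by the same formula for $Z$ and for $Z'$.

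For fixed $\eta$, every $L^p$ norm of $G_j(x)$, $j\le q$, is bounded in $x$, by \eqref{eqGlinear} and \eqref{eqtranslate}. The same holds for $\theta'(x)$, by the first equality in \eqref{eqthetaprime}. So every $L^p$ norm of $\theta(x)$ is $O(|x|)$. As $\psi$ decreases rapidly, Fubini's theorem applies:
\begin{equation}
\E[PY]\ =\ \int_{-\infty}^\infty\E\big[F_b(x)T(x)Y\big]\,e(-x)\psi(x)\,dx.
\end{equation}
The expectation under the integral is a linear combination of moments of order at most $n+l$ and total support less than $1+\delta+\tau$. Hence $\E_Z[PY]=\E_{Z'}[PY]$.

Finally, for each of the two processes, the Cauchy--Schwarz inequality and Lemma \ref{lemapprox} give
\begin{equation*}
\big|\E[\epsilon Y]-\E[PY]\big|\ \le\ \|\epsilon-P\|_2\,\|Y\|_2\ \ll\ B^{-n}.\qedhere
\end{equation*}
\end{proof}

\subsection{The Main Theorem}

\begin{thm}[Sign Recovery Theorem]\label{thmmain}
Let $\F_X$ be a family of self-dual $L$-functions satisfying GRH. Suppose that, for some $\sigma>1$, every moment of $\F_X$ of total support less than $\sigma$ converges to the corresponding moment of $O(\vartheta,r)$.
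\begin{enumerate}
\item The proportion of $\F_X$ with root number $(-1)^r$ tends to $\vartheta$.
\item If $\vartheta>0$, the moments of the subfamily with root number $(-1)^r$ converge to those of $O(1,r)$ for total support less than $\sigma-1$.
\item If $\vartheta<1$, the moments of the subfamily with root number $(-1)^{r+1}$ converge to those of $O(0,r)$ in the same range.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z_X$ be the process attached to $\F_X$. Let $Z'_X$ be the matrix model of Section \ref{secrmt}, with $N\to\infty$ as $X\to\infty$. By Corollary \ref{corrmt} and the hypothesis, both sequences are Gaussian below $1$, with constant $r+\frac12$.

Let $Y$ be a monomial of total support $\tau<\sigma-1$, and take $\delta=\min(1,\sigma-1-\tau)$. Then \eqref{eqagree} holds for all orders. By Theorem \ref{thmcompare}, $\E[\epsilon Y]$ has the same limit for the two sequences. By hypothesis, so does $\E[Y]$. Therefore
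\begin{equation}
\E\Big[\frac{1\pm(-1)^r\epsilon}2\,Y\Big]
\end{equation}
has the same limit for the family as for the model. For the model, the upper sign gives $\vartheta$ times the moment of $O(1,r)$, and the lower sign gives $1-\vartheta$ times the moment of $O(0,r)$.

The choice $Y=1$ proves (1). Dividing by the proportions found in (1) proves (2) and (3).
\end{proof}

The proof uses nothing about the family except that its zeros form a process. It therefore applies without change to self-dual families over function fields, where the Riemann Hypothesis is a theorem.

\section{Examples}

\subsection{Gaussian Moments}

When the signs are expected to be equidistributed, the hypothesis can be stated without random matrices. We compare the family with the groups $O(M)$, using Corollary \ref{corrmt} and Theorem \ref{thmcompare} with $Y=1$.

\begin{cor}\label{corgauss}
Assume GRH for a self-dual family. Suppose that the family is Gaussian below some $\sigma>1$, with constant $r+\frac12$ for an integer $r\ge0$. Then its root numbers are equidistributed.
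\end{cor}

\subsection{The Family of All Elliptic Curves}

Let $\F_X$ consist of the elliptic curves over $\Q$ of naive height at most $X$, and take $Q=X$. The prediction is the model $O(\frac12,0)$.

\begin{cor}
Assume GRH for elliptic curves over $\Q$. If the moments of $\F_X$ agree with the Katz--Sarnak prediction for total support less than some $\sigma>1$, then half of all elliptic curves, ordered by height, have root number $-1$.
\end{cor}

Bhargava and Shankar \cite{BS} show that this conclusion implies an average Mordell--Weil rank of at most $\frac34$. By comparison, the Fej\'er kernel with support just beyond $1$ bounds the average analytic rank only by about $\frac32$.

The same statement holds, with $O(\frac12,r)$, for a one-parameter family of rank $r$ over $\Q(t)$. If such a family has a place of multiplicative reduction, Helfgott \cite{He} relates its average root number to the average of the Liouville function on the values of a polynomial. Thus a proof of the $n$-level densities beyond support $1$ for these families must overcome the parity problem.

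\subsection{Constant Sign Families}

Corollary \ref{corgauss} also gives information about families whose moments cannot at present be computed.

\begin{cor}
Assume GRH for a self-dual family whose members all have the same root number. For no $\sigma>1$ is the family Gaussian below $\sigma$ with a constant $c\in\{-\frac12,\frac12,\frac32,\dots\}$.
\end{cor}

\begin{proof}
For $c\ge\frac12$ this is Corollary \ref{corgauss}. For $c=-\frac12$, add one point at $0$ to every configuration. This changes $c$ to $\frac12$ and leaves the sign constant. The comparison with $O(M)$ then gives the same contradiction.
\end{proof}

Hughes and Miller \cite{HM} found, by evaluating sums of Kloosterman sums, that the moments of newforms of a fixed sign stop being Gaussian at total support $1$. The corollary shows that such a transition is forced by the sign alone. It must also occur, by support $1$ at the latest, for the even quadratic twists of an elliptic curve, and for every symplectic family.

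\subsection{Splitting a Family by Sign}

For newforms of fixed weight, averaged over the level with harmonic weights, Chandee, Lee and Li \cite{CLL} prove under GRH that the moments agree with the orthogonal prediction for total support less than $4$. By Theorem \ref{thmmain}, the even and odd forms then follow $\soe$ and $\soo$ for total support less than $3$. For the $1$-level density this is the range obtained by Chandee, Li and Milinovich \cite{CLM} through a separate calculation.

\section{Summary and Future Work}

Under GRH, the distribution of root numbers in a self-dual family is determined by the statistics of its low lying zeros for any total support beyond $1$. The equidistribution of signs is therefore a consequence of the first case of the Katz--Sarnak conjecture that distinguishes the orthogonal groups. Splitting a family by sign costs at most one unit of support.

Two questions remain. Our exact conclusion uses moments of all orders, while a fixed order $n$ leaves a small error. It would be interesting to know whether some fixed order and some finite support determine the signs exactly. It would also be interesting to remove GRH. We use it to bound the number of zeros in an interval and to know that the phase $\theta$ is real.

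\appendix

\section{Counting Zeros in Intervals}\label{appcount}

We prove Lemma \ref{lemcount}. Fix a test function $g\ge0$ with $g\ge1$ on $[-1,1]$ and $\sigma(g)\le1$. Let $x\in I$, let $L\ge|I|$ be an integer, and put $g_L(s)=g((s-x)/L)$. Then $\sigma(g_L)\le1/L$, and $v(g_L)$ is bounded independently of $x$ and $L$. Moreover,
\begin{equation}
N(I)\ \le\ \widehat g(0)L+S(g_L).
\end{equation}

Let $a=\widehat g(0)+1$ and $k=\lfloor\sigma_0L/3\rfloor$. Markov's inequality and \eqref{eqmoment} give
\begin{equation}
\Prob\big(N(I)>aL\big)\ \le\ \Big(\frac{Ck}{L^2}\Big)^k\ \le\ L^{-\sigma_0L/4},
\end{equation}
provided $L\ge L_0(c,\sigma_0)$. Let $L_1$ be the least integer that is at least $\max(|I|,L_0)$. Then
\begin{equation}
\E\,e^{tN(I)}\ \le\ e^{taL_1}+\sum_{L\ge L_1}e^{ta(L+1)}L^{-\sigma_0L/4}.
\end{equation}
The series is bounded in terms of $t$ and $\sigma_0$. As $|I|\ge1$, this proves the first assertion.

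Taking $t=1$ shows that, for $j\in\Z$,
\begin{equation}
\Prob\Big(N([j,j+1])>2\log(2+|j|)\Big)\ \ll\ (2+|j|)^{-2}.
\end{equation}
By the Borel--Cantelli lemma, almost surely $N([j,j+1])\ll_Z\log(2+|j|)$ for all $j$. Summing over $j$, with $\log(2+|j|)\le\log(2+|x|)+\log(2+|x-j|)$, gives \eqref{eqregular}. \qed

\section{Passing to a Limiting Process}\label{applimit}

We prove Lemma \ref{lemlimit}. As in Rudnick and Sarnak \cite{RuS}, we use majorants of small support.

Let $h$ be continuous and rapidly decreasing, and let $k\ge1$. Choose a test function $g_0\ge0$ with $g_0\ge1$ on $[0,1]$ and $2k\sigma(g_0)<\sigma_0$. Put
\begin{equation}
g(x)\ =\ \sum_{j\in\Z}\Big(\max_{[j,j+1]}|h|\Big)\,g_0(x-j).
\end{equation}
Then $g\ge|h|$. Its Fourier transform is $\widehat{g_0}$ times a smooth periodic function, so $g$ is a test function with $\sigma(g)\le\sigma(g_0)$. By hypothesis $\E_{Z_X}S(g)^{2k}$ converges. Hence
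\begin{equation}\label{eqbounded}
\limsup_{X\to\infty}\ \E_{Z_X}\Big(\sum_\gamma|h(\gamma)|\Big)^{2k}\ <\ \infty.
\end{equation}

In particular, the expected number of points in a bounded interval stays bounded. The laws of the $Z_X$ are therefore tight in the vague topology (see \cite{Ka}), and we may pass to a subsequence that converges in law to a random measure $Z$. The configurations form a closed set of measures, so $Z$ is a random configuration. The map $Z\mapsto\sum|h(\gamma)|$ is lower semicontinuous, so the bounds \eqref{eqbounded} pass to $Z$. Thus $Z$ is a process.

The sign is a continuous function of the configuration. Indeed, by symmetry $\epsilon=(-1)^{N([-a,a])}$ for every $a>0$. If $\pm a$ are not points of a given configuration, then $N([-a,a])$ is constant in a neighborhood of it.

Let $f$ be a test function. For fixed $R$, the sum $\sum_\gamma f(\gamma)\chi(\gamma/R)$ is also a continuous function of the configuration. It differs from $\sum_\gamma f(\gamma)$ by at most
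\begin{equation}
\frac2R\sum_\gamma|\gamma f(\gamma)|.
\end{equation}
By \eqref{eqbounded}, this has expectation $O(1/R)$, both for large $X$ and for the limit. It follows that $(\epsilon,S(f_1),\dots,S(f_n))$ converges in law for any test functions $f_1,\dots,f_n$.

Finally, \eqref{eqbounded} shows that every monomial $Y$ is bounded in $L^2$ as $X\to\infty$. So $Y$ and $\epsilon Y$ are uniformly integrable, and their expectations converge. \qed

\end{document}
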